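# Faster approximation schemes for dynamic time warping and geometric edit distance on realistic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Fox, Pan and Ying gave $(1+\varepsilon)$-approximation algorithms for dynamic time warping (DTW) and edit distance (ED) on packed, bounded and backbone sequences in $\mathbb R^d$. We improve all six of their bounds. For backbone sequences and fixed $\varepsilon$, both distances can be approximated in $O(n\log n)$ time in the plane, which answers their open question, and in $O(n^{2-2/d})$ time for $d\ge3$. For packed and bounded sequences we halve the exponent of $1/\varepsilon$. Under the Gap Block Disjointness hypothesis, the exponent $2-2/d$ is optimal for deterministic algorithms, and so is the factor $\varepsilon^{-1/2}$ for packed sequences in dimension at least 7.

## 1. Introduction

Let $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_n)$ be sequences in $\mathbb R^d$, with $d$ fixed and $m\le n$. A *chain* is a set of index pairs that is totally ordered coordinatewise.

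- $\mathrm{dtw}(P,Q)$ is the minimum of $\sum_{(i,j)\in C}\|p_i-q_j\|$ over chains $C$ that cover all indices of both sequences.
- Given $g>0$, $\mathrm{ed}(P,Q)$ is the minimum of $\sum_{(i,j)\in C}\|p_i-q_j\|+g(m+n-2|C|)$ over chains $C$ that are matchings.

We consider three families of inputs, with $\kappa\ge1$.

- A sequence is *$\kappa$-packed* if its polygonal curve has length at most $\kappa r$ in every ball of radius $r$.
- It is *$\kappa$-bounded* if the subcurve between any two curve points $x,y$ lies in the union of the balls of radius $\frac\kappa2\|x-y\|$ around $x$ and $y$.
- It is a *backbone* if non-consecutive points are more than 1 apart and consecutive distances lie between positive constants $c_1$ and $c_2$.

### Previous results

For general inputs, exact DTW and ED have slightly subquadratic algorithms under polyhedral norms [GS]. SETH rules out strongly subquadratic exact DTW [ABW, BK15]. Kuszmaul [K] gave polynomial-factor approximations for DTW, and Wang [W] proved conditional hardness of approximation. Edit distance with metric costs has strongly subquadratic approximations with factor $3+\varepsilon$ [MTW, DKK] and factor 3 [G]. The almost-linear approximation scheme of [O] is for unit costs.

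For the three families above, the best $(1+\varepsilon)$-approximation bounds we know of are still those of Agarwal, Fox, Pan and Ying [AFPY], listed below. See also [YPFA] and the recent account in [BDHR]. The authors of [AFPY] ask whether planar backbones admit near-linear algorithms.

### New results

Let $\varepsilon\in(0,1)$. Put $\tau=1$ for DTW and $\tau=\log(2/\varepsilon)$ for ED. Our algorithms are deterministic and run on a real RAM with rounding.

**Theorem 1.** *A $(1+\varepsilon)$-approximation of $\mathrm{dtw}(P,Q)$, and of $\mathrm{ed}(P,Q)$, can be computed within the bounds in the last column.*

| Input | [AFPY] | This paper |
|---|---|---|
| $\kappa$-packed | $O(\kappa\varepsilon^{-1}n\log n)$ | $O(\tau\kappa\varepsilon^{-1/2}n\log n)$ |
| $\kappa$-bounded | $O(\kappa^d\varepsilon^{-d}n\log n)$ | $O(\tau\kappa^{d-1}\varepsilon^{-d/2}n\log n)$ |
| backbone, $d=2$ | DTW: $O(\varepsilon^{-1}n^{3/2}\log n)$; ED: $O(\varepsilon^{-1}n^{5/3}\log n)$ | $O(\tau\varepsilon^{-3/2}n\log n)$ |
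| backbone, $d\ge3$ | DTW: $O(\varepsilon^{-1}n^{2-1/d}\log n)$; ED: $O(\varepsilon^{-1}n^{2-1/(d+1)}\log n)$ | $O(\tau\varepsilon^{-3/2}n^{2-2/d})$ |

The old backbone bounds are subquadratic only when $1/\varepsilon<n^{1/d}$. Throughout that range, ours are smaller by a factor of at least $n^{1/(2d)}$, up to logarithms.

The backbone bounds follow from a more general statement.

**Theorem 2.** *Suppose that consecutive points of $P$, and of $Q$, are at most 1 apart. Let*
$$\mathcal E=\sum_{i,j}\bigl(1+\|p_i-q_j\|\bigr)^{-2}.$$
*Then both distances can be $(1+\varepsilon)$-approximated in $O(\tau\varepsilon^{-3/2}(n+\mathcal E))$ time.*

After scaling by $1/c_2$, a backbone has $O(2^{kd})$ points in any ball of radius $2^k$. Hence
$$\mathcal E=O\Bigl(n\sum_{k\ge0}4^{-k}\min(n,2^{kd})\Bigr),$$
which is $O(n\log n)$ for $d=2$ and $O(n^{2-2/d})$ for $d\ge3$. Only one sequence has to be a backbone. The other just needs bounded steps.

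**Theorem 3.** *Assume the Gap Block Disjointness hypothesis (Section 5), and fix $\delta>0$, $C\ge1$ and $d\ge3$. No deterministic algorithm*

*(a) $C$-approximates DTW of backbones in $\mathbb R^d$ in $O(n^{2-2/d-\delta})$ time;*

*(b) $(1+\varepsilon)$-approximates ED of backbones in $\mathbb R^d$ in $O(\varepsilon^{-C}n^{2-2/d-\delta})$ time;*

*(c) $(1+\varepsilon)$-approximates DTW, or ED, of 8-packed sequences in $\mathbb R^7$ in $\varepsilon^{-1/2+\delta}n^{1+o(1)}$ time.*

### Methods and credit

Like [AFPY], we cover the dynamic programming table by rectangles. They approximate the weights in a rectangle by a constant, whereas we use weights of the form $a_i+b_j$. These come from projecting onto a line, which Bringmann and Künnemann [BK17] did for the Fréchet distance. We show that DTW and ED have closed forms for such weights, and then apply standard Monge matrix searching [SMAWK, S].

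For Theorem 2 we process a square of the table in time independent of its size. The exponent $2-2/d$ is known for the Fréchet distance [AHKWW, CHUR], where one distance scale at a time suffices. For sums of distances, all scales interact. Sampled boundary points were used for run-length encoded DTW in [XK], and implicitly represented fronts appear in [BGMW, BDHR].

## 2. Separable rectangles

Set $p_0=p_1$, $q_0=q_1$ and $w(i,j)=\|p_i-q_j\|$. The *alignment graph* has vertices $(i,j)$ for $0\le i\le m$ and $0\le j\le n$, where $i$ is the column and $j$ is the row. Edges lead from $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$.

- For DTW, put $\hat w=w$. Every edge into $v$ has length $\hat w(v)$.
- For ED, put $\hat w=\min(w,2g)$. The diagonal edge into $v$ has length $\hat w(v)$, and all other edges have length $g$. Truncating at $2g$ changes no distance.

Write $\mathrm{dist}$ for distance in this graph and $D(v)=\mathrm{dist}((0,0),v)$. In both cases the answer is $\mathrm{OPT}=D(m,n)$. It suffices to achieve ratio $1+O(\varepsilon)$.

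A *rectangle* is a product $I\times J$ of index intervals, and its *size* is $|I|+|J|$. Its *entries* are the vertices in its first row or column. Its *exits* are those in its last row or column. To *propagate* values $f$ given at the entries is to compute $\min_x(f(x)+\mathrm{dist}(x,y))$ for every exit $y$.

Weights on a rectangle are *separable* if they have the form $a_i+b_j\ge0$, where the $a_i$ and $b_j$ take $O(\varepsilon^{-1/2})$ distinct values.

**Lemma 4.** *Let $4\le h=O(\varepsilon^{-1/2})$. Suppose that the points $p_i$, $i\in I$, lie within $\mu$ of $p$, the points $q_j$, $j\in J$, lie within $\mu$ of $q$, and $\|p-q\|\ge h\mu$. In linear time we can find separable weights $\tilde w$ on $I\times J$ with*
$$0\le\tilde w-w\le6\mu/h\le12w/h^2.$$

*Proof.* Let $u$ be the unit vector in direction $p-q$. The component of $p_i-q_j$ along $u$ is
$$\lambda=\|p-q\|+\langle u,p_i-p\rangle+\langle u,q-q_j\rangle\ge h\mu/2.$$
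The orthogonal component has length at most $2\mu$. Thus $0\le w(i,j)-\lambda\le(2\mu)^2/(2\lambda)\le4\mu/h$. Round both inner products up to multiples of $\mu/h$ and add $4\mu/h$. Each rounded term takes $O(h)$ values. ∎

**Lemma 5.** *In a separable rectangle of size $\ell$, distance queries take $O(\tau)$ time after $O(\tau\ell)$ preprocessing, and propagation takes $O(\tau\ell)$ time.*

*Proof.* Let $x=(i,j)\le y=(i',j')$, and put $\Delta_1=i'-i$ and $\Delta_2=j'-j$. In the formulas below, $s$ ranges over $(i,i']$ and $t$ over $(j,j']$.

*DTW.* Shift a constant between $a$ and $b$ so that both are nonnegative. A path pays $a_s$ for each column it enters and $b_t$ for each row it enters. In addition, a horizontal edge pays the $b$-value of its row, and a vertical edge pays the $a$-value of its column. If $\Delta_1\ge\Delta_2$, at least $\Delta_1-\Delta_2$ horizontal edges are needed. We can use exactly that many, all in one row of our choice, with every other edge diagonal. Therefore
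$$\mathrm{dist}(x,y)=\sum_sa_s+\sum_tb_t+(\Delta_1-\Delta_2)\min_{j\le r\le j'}b_r.$$
The other case is symmetric. Prefix sums and range minimum queries [BF] evaluate this in constant time.

*ED.* Any set of columns can be matched in order to any equally large set of rows, and the cost depends only on the two sets. Choosing the matched columns and the *unmatched* rows amounts to choosing $\Delta_2$ objects in total. Hence
$$\mathrm{dist}(x,y)=g(\Delta_1-\Delta_2)+\sum_tb_t+Z,$$
where $Z$ is the sum of the $\Delta_2$ smallest elements of the multiset $\{a_s\}\cup\{2g-b_t\}$.

We compute $Z$ with a wavelet tree [GGV] on the array consisting of $a$ followed by $2g-b$. This is a balanced tree over the distinct values, so it has depth $O(\tau)$. Each node stores the subsequence with values in its range, together with prefix counts and prefix sums of the elements that belong to its left child. A query descends with two index ranges and a demand $k$. If at least $k$ query elements belong to the left child, it goes left. Otherwise it adds their sum, reduces $k$ by their number, and goes right. At a leaf it adds $k$ times the leaf's value.

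*Propagation.* Ignore entries of value $\infty$. Add the reverse of every horizontal and vertical edge, with a length $\Omega$ that exceeds the largest remaining entry value plus the total length of all edges. The graph is now planar and strongly connected.

Entry-to-exit distances are still easy to evaluate. If $i\le i'$ and $j>j'$, a shortest path uses $j-j'$ reverse edges and takes all its horizontal edges in the cheapest row of $[j',j]$. The case $i>i'$, $j\le j'$ is symmetric, and no other new case occurs.

Order the entries, and the exits, by $i-j$. If $x$ precedes $x'$ and $y$ precedes $y'$, then any paths $x\to y'$ and $x'\to y$ share a vertex. Exchanging their tails shows that the matrix $f(x)+\mathrm{dist}(x,y)$ is Monge. The algorithm of [SMAWK] finds the minimum for every exit with $O(\ell)$ evaluations. Results that are at least $\Omega$ are replaced by $\infty$. ∎

**Lemma 6.** *Suppose a rectangle is partitioned into separable rectangles of total size $T$, listed so that every edge between two parts goes from the earlier to the later one. Then propagation takes $O(\tau T)$ time.*

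*Proof.* Apply Lemma 5 to the parts in order. The entry values of a part come from the given values and from edges that leave exits of earlier parts. For each row, column and diagonal, store the furthest exit computed on it and its value. Each required exit is then found in constant time. ∎

Row-major order of a product partition has the required property, and so does its recursive refinement.

## 3. Packed and bounded sequences

Assume $\varepsilon\ge n^{-2}$, since otherwise the quadratic dynamic program is fast enough.

**A rough estimate.** We first find $\Lambda\le\mathrm{OPT}\le U$ with $U/\Lambda=O(n^2)$.

For DTW, the discrete Fréchet distance $F$ satisfies $F\le\mathrm{OPT}\le2nF$, and an $O(n)$-approximation of $F$ can be computed in $O(n\log n)$ time [BM]. If $F=0$, we are done.

For ED, if $m=n$ and $\sum_i\|p_i-q_i\|\le g$, this sum is the answer. Otherwise take $\Lambda=g$ and $U=2ng$.

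**Pieces.** Let $\mu_k=2^k\varepsilon\Lambda/n$ for $0\le k\le K$, where $K=O(\log n)$ is the least index with $\mu_K\ge U$. We iterate the usual greedy simplification [AHKWW, DHW] on each sequence.

At level $-1$, every point is a *leader*. To obtain level $k$, scan the leaders of level $k-1$. Keep the first, and keep each later one whose distance from the last kept leader exceeds $\mu_k$. A *piece* consists of a leader and the following points up to, but excluding, the next leader.

The pieces are nested across levels. Every point of a level-$k$ piece is within $\mu_0+\dots+\mu_k<2\mu_k$ of its leader. The construction takes $O(n\log n)$ time.

**Lemma 7.** *For $\lambda\ge1$, a ball of radius $\lambda\mu_k$ contains at most $\nu(\lambda)$ level-$k$ leaders, where $\nu(\lambda)=O(\kappa\lambda)$ for $\kappa$-packed sequences and $\nu(\lambda)=O(\kappa^{d-1}\lambda^d)$ for $\kappa$-bounded sequences.*

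*Proof.* Write $\mu=\mu_k$ and ignore the last leader. Let $\gamma_t$ be the arc from the $t$-th leader to the first later curve point at distance $\mu$ from it. This arc ends before the next leader. If the leader lies in the ball, the arc lies in the concentric ball of radius $(\lambda+1)\mu$. Each arc has length at least $\mu$, which proves the packed case.

On a $\kappa$-bounded curve, the subcurve between $x$ and $y$ has diameter at most $(\kappa+1)\|x-y\|$. If $t'\ge t+2$, any subcurve from $\gamma_t$ to $\gamma_{t'}$ contains two consecutive leaders. So these arcs are more than $\mu/(\kappa+1)$ apart.

With $r=\mu/(2\kappa+2)$, the $r$-neighbourhoods of arcs of equal parity are therefore disjoint. Each contains $\Omega(\kappa)$ disjoint open balls of radius $r$, centred on the arc at distances $0,2r,4r,\dots$ from its leader. Its volume is thus $\Omega(\mu^d/\kappa^{d-1})$. Comparing with the volume of a ball of radius $(\lambda+2)\mu$ finishes the proof. ∎

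**The partition.** Call a pair of level-$K$ pieces, one from each sequence, *near* if their leaders are within $6\mu_K$, and *far* otherwise. Sorting the leaders into a grid of side $\mu_K$ finds all near pairs in $O(n\log n+\nu(O(1))n)$ time.

In far pairs, all weights exceed $2U$. So for DTW we may delete their vertices, and for ED we may delete the diagonal edges into their vertices.

Let $h=\lceil4/\sqrt\varepsilon\rceil$. Visit the near pairs in row-major order. Treat a level-$k$ pair whose leaders are at distance $R$ as follows.

1. If $R\ge2h\mu_k$, give its rectangle the weights of Lemma 4 with $\mu=2\mu_k$.
2. Otherwise, if $k=0$, give it the constant weight $R+4\mu_0$.
3. Otherwise, visit all pairs of their level-$(k-1)$ subpieces in row-major order.

The resulting weights satisfy $w\le\tilde w\le(1+\varepsilon)w+8\mu_0$. A path has at most $2n$ edges, so the new distances $\tilde D$ satisfy
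$$\mathrm{OPT}\le\tilde D(m,n)\le(1+17\varepsilon)\,\mathrm{OPT}.$$

The leaders of a visited level-$k$ pair are within $O(h\mu_k)$, because either the pair is near or its parent failed test 1. Each piece therefore belongs to at most $\nu(O(h))$ visited pairs. The total size of all visited rectangles is $O(\nu(O(h))\,n\log n)$. For DTW, the sweep of Lemma 6, with value $\infty$ at deleted vertices, gives the claimed bounds.

**Crossing far pairs for ED.** The sweep also needs $\tilde D(u)$ when $u$ lies in a far pair and has an edge into the current near pair $I\times J$. Put $\Phi(i,j)=\tilde D(i,j)-g(i+j)$. After its last visit to a near pair, a path uses only horizontal and vertical edges. Hence $\Phi(u)$ is the minimum of 0 and the values $\Phi(v)$ over all exits $v\le u$ of near pairs. All these exits have already been processed.

For exits in earlier rows of pieces, the condition $v\le u$ constrains only the column. We keep these exits in a prefix-minimum tree indexed by column, inserting them when their row of pieces is complete. Exits in the current row of pieces matter only if $u$ lies in a row of $J$, and then only their row is constrained. We keep those in a second tree indexed by $J$.

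There are $O(\nu(O(1))n)$ tree operations, each taking $O(\log n)$ time. This proves the first two rows of Theorem 1.

## 4. Sequences with bounded steps

We now prove Theorem 2. Its hypothesis makes $w$ 1-Lipschitz for the $\ell_1$-distance on the grid. Let $B\ge16$ be a power of 4 with $1/\varepsilon\le B=O(1/\varepsilon)$. For the analysis, fix a shortest path $\pi$ from $(0,0)$ to $(m,n)$.

### 4.1 A decomposition into squares

Define the 1-Lipschitz function
$$\varphi(i,j)=\min\{w(i,j),\,m-i,\,n-j\}.$$
Start from $[0,N]^2$, where $N$ is the least power of two exceeding $n$. Consider a square with lower left corner $z=(z_1,z_2)$ and side $L$. Discard it if $z_1\ge m$ or $z_2\ge n$. Otherwise split it into four if $L>1$ and $\varphi(z)<8L$.

The resulting *leaves* are closed squares that tile $[0,m]\times[0,n]$. On a leaf of side $L$,
$$\varphi<20L,\qquad\text{and}\qquad\varphi\ge6L\ \text{ if }L\ge2.\tag{1}$$
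The first bound holds because the leaf's parent was split.

For a leaf $S$ with $L\ge2$, put
$$W=\min_S\hat w,\qquad\eta=\eta_S=LW/B.$$
Put $\eta_S=0$ if $L=1$. We will allow additive error $O(\eta_S)$ in $S$.

For $L\ge2$, either $\hat w\equiv2g$ on $S$, or $W=\min_Sw\ge6L$. In both cases,
$$\hat w\le2W\ \text{ on }S,\qquad\hat w\text{ is }(W/L)\text{-Lipschitz on }S.\tag{2}$$

**Lemma 8.** *(a) There are $O(n+\mathcal E)$ leaves, and they can be found in that time. (b) The sides of touching leaves differ by a factor of at most 2. (c) The sum of $\eta_S$ over the leaves that meet $\pi$ is $O(\varepsilon\,\mathrm{OPT})$.*

*Proof.* (a) We count split squares of side $L$. Only $O(N/L)$ of them have $z_1>m-8L$ or $z_2>n-8L$. Each of the others lies inside the grid and has $w<10L$ throughout. The total number is therefore at most
$$O(N)+\sum_{i,j}\ \sum_{L>w(i,j)/10}L^{-2}=O(n+\mathcal E),$$
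where $L$ ranges over the powers of two that are at least 2.

(b) This follows from (1), since sides are powers of two.

(c) Suppose $\pi$ meets a leaf with $L\ge2$ at a vertex $v$. By (1), at least $L$ edges of $\pi$ follow $v$. Charge the leaf to the next $L$ edges. Their heads are within $\ell_1$-distance $2L$ of $v$. At each head, $w\ge\frac23\min_Sw$ and $4L\le\varphi\le22L$.

Each charged edge thus has length at least $W/2$; for ED we also use $g\ge W/2$. An edge is charged by leaves of only $O(1)$ different sides, and by $O(1)$ leaves of each side. Hence $\sum LW=O(\mathrm{OPT})$. ∎

### 4.2 Coarsening a leaf

**Lemma 9.** *Let $H$ be a multiset of nonnegatively weighted edges of a bipartite graph, with total weight $\omega$.*

*(a) If every vertex of a set $A$ has degree at least $s$, then some subset of $H$ of weight at most $\omega/s$ covers $A$.*

*(b) If all degrees are at most $s$, then $H$ contains a matching of weight at least $\omega/s$.*

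*Proof.* Giving each edge the value $1/s$ yields a fractional solution. Incidence matrices of bipartite graphs are totally unimodular, so there is an integral solution that is at least as good. ∎

The *mesh* of a leaf is $s=\max(1,L/B)$. A vertex of the leaf is *coarse* if $s$ divides both its coordinates. The leaf is *large* if $s\ge2$. In a large leaf $\eta=sW$, so (2) gives two facts that we use repeatedly.

- **(F1)** Moving $O(L)$ vertices by $O(s)$ each, within $S$, changes their total $\hat w$-weight by $O(\eta)$.
- **(F2)** Any $O(s)$ vertices of $S$ have total $\hat w$-weight $O(\eta)$.

Write $\mathrm{len}(\sigma)$ for the length of a path $\sigma$. For $x\le y$ on a common row, column or diagonal, write $\mathrm{len}(x,y)$ for the length of the straight path between them.

**Lemma 10.** *For a leaf with $L\ge2$, the following can be done in $O(\tau B^{3/2})$ time.*

*(a) Propagate values from the coarse entries to the coarse exits, with additive error $O(\eta)$.*

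*(b) For every row, column and diagonal that enters the leaf at a coarse vertex $x$ and leaves it at $y$, compute a number $A$ with*
$$\mathrm{dist}(x,y)-O(\eta)\le A\le\mathrm{len}(x,y)+O(\eta).$$

*Proof.* Let $\mathrm{dist}_s$ be distance in the alignment graph formed by the coarse vertices, with the same $w$ and $g$. We claim that, for coarse $x\le y$,
$$|\mathrm{dist}(x,y)-s\,\mathrm{dist}_s(x,y)|=O(\eta).\tag{3}$$
This is trivial if $s=1$, so let $s\ge2$. Replacing each coarse edge by $s$ edges in the same direction proves one inequality, by (F1).

For the other, take a shortest path from $x$ to $y$ and round the head of each edge up to a coarse vertex. The rounded vertices form a chain with multiplicities. By (F1), rounding changes their total weight by $O(\eta)$. View them as edges of a bipartite graph on the coarse columns and rows.

For DTW, every coarse column and row after that of $x$, up to that of $y$, is covered at least $s$ times. Lemma 9(a) gives a covering subchain with at most $1/s$ of the weight. Together with $x$, it is a coarse path from $x$ to $y$.

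For ED, a path has length $g\|y-x\|_1$ minus the sum of the gains $2g-\hat w\ge0$ at the heads of its diagonal edges. After rounding, these heads use each coarse column and row at most $s$ times. Lemma 9(b) gives a coarse monotone matching with at least $1/s$ of the gain. This proves (3).

Next, cut the coarse grid into at most $\sqrt B+1$ groups of columns and as many groups of rows, each spanning at most $L/\sqrt B$ original indices. The resulting blocks have total size $O(B^{3/2})$.

If $\hat w\equiv2g$ on $S$, the blocks are already separable. Otherwise $w\ge W\ge L$ on $S$, and we apply Lemma 4 to each block with $\mu=L/\sqrt B$ and $h=\sqrt B$. Each weight changes by at most $6L/B\le6W/B$. A coarse path has at most $2L/s$ edges, so $s$ times its length changes by $O(\eta)$. Lemma 6, with all lengths multiplied by $s$, now gives (a).

For (b), each of the $O(B)$ lines meets $O(\sqrt B)$ blocks. In each block, query the distance between the line's first and last vertices. Add the lengths of the connecting edges and multiply by $s$. This is the scaled length of a coarse path from $x$ to $y$ that is no longer than the straight coarse path. The bounds follow from (3) and (F1). ∎

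### 4.3 The algorithm

We cannot simply restrict paths to coarse vertices. For ED, moving to a neighbouring diagonal costs $g$, which may far exceed $\eta$. For DTW, a path that has been pushed past a column cannot return to it. We therefore keep a value at every vertex of the front, and represent these values implicitly.

**Tracks.** For ED, the *tracks* are the diagonals, indexed by $i-j$. For DTW there are two separate families of tracks: the columns, indexed by $i$, and the rows, indexed by $j$.

Track $k$ enters a given leaf at a vertex $x_k$ and leaves it at $y_k$. The multiples of $s$ divide the tracks through the leaf into $O(B)$ closed dyadic intervals of length $s$, which we call *bands*. A band $I$ has an *entry segment* $\{x_k:k\in I\}$ and an *exit segment* $\{y_k:k\in I\}$. Each segment joins two consecutive coarse vertices on a side of the leaf.

Define the cost of changing tracks by
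$$\theta(k,l)=g|k-l|\ \text{ for ED},\qquad\theta(k,l)=\begin{cases}0&k\le l\\ \infty&k>l\end{cases}\ \text{ for DTW}.$$
The *closure* of a function $f$ on $I$ is $\bar f(l)=\min_{k\in I}(f(k)+\theta(k,l))$. We call $f$ *closed* if $f=\bar f$.

**The front.** Process the leaves in recursive row-major order. The *front* is the staircase of $m+n$ unit edges that separates the processed leaves from the rest. Its edges correspond bijectively to the unit intervals of tracks. Each front edge stores a value for each of its two endpoints, so a vertex may have two values.

Initially the front consists of row 0 and column 0, with the exact values of $D$. Processing a leaf replaces its left and bottom sides by its top and right sides. Let $C$ be a sufficiently large constant.

If the leaf has $s=1$, read its entry values, propagate them, add $C\eta$, and store the results. Propagation uses Lemma 10(a), or is done exactly if $L=1$.

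A large leaf is processed in four steps.

1. For each band $I$, let $f_I(k)$ be the smallest value stored at $x_k$ on its entry segment. Form the closure $\bar f_I$.
2. For each endpoint $e$ of each band $I$, give $x_e$ the value $\bar f_I(e)$, keeping the smallest if there are several. Propagate by Lemma 10(a), obtaining values $b(y)$ at the coarse exits.
3. For each band $I$, choose an endpoint $e$ whose track has the fewest vertices in the leaf. Let $A_I$ be the number that Lemma 10(b) gives for that track.
4. On the exit segment of $I$, store at $y_l$ the value
$$f'_I(l)=C\eta+\min\Bigl\{\bar f_I(l)+A_I,\ \min_{e\text{ endpoint of }I}\bigl(b(y_e)+\theta(e,l)\bigr)\Bigr\}.\tag{4}$$

At the end, output a value stored at $(m,n)$.

### 4.4 Correctness

**Lemma 11.** *After each leaf is processed, every value stored at a vertex $v$ is at least $D(v)$.*

*Proof.* We use induction over the leaves. For $s=1$ the claim follows from Lemma 10(a). In a large leaf, for $k,l$ in one band,
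$$D(x_l)\le D(x_k)+\theta(k,l)+O(\eta),\tag{5}$$
and the same holds for $y_k,y_l$. For DTW, walk along the segment and use (F2). For ED, adding or deleting one point changes the edit distance by at most $g$.

By (5), $\bar f_I(l)\ge D(x_l)-O(\eta)$. Consequently $b(y)\ge D(y)-O(\eta)$. By (5) for exits, the second term of the minimum in (4) is at least $D(y_l)-O(\eta)$.

For the first term, let $e$ be the track chosen in step 3. Within the leaf, track $l$ is longer than track $e$ by between 0 and $s$ edges. Translate a shortest path from $x_e$ to $y_e$ so that it starts at $x_l$, and extend it along track $l$ to $y_l$. It stays in the leaf. By (F1) and (F2),
$$\mathrm{dist}(x_l,y_l)\le\mathrm{dist}(x_e,y_e)+O(\eta)\le A_I+O(\eta).$$
So the first term is also at least $D(y_l)-O(\eta)$. None of these constants depends on $C$, so a large enough $C$ proves the claim. ∎

**Lemma 12.** *In a large leaf, let $\sigma$ be a path from a vertex $u$ on track $k$ to a vertex $v$ on track $l$ that stays within one band. Let $u^*\le v^*$ be vertices of the leaf on a common track $e$ of that band, within $O(s)$ of $u$ and $v$ respectively. Then*
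$$\mathrm{len}(u^*,v^*)+\theta(k,l)\le\mathrm{len}(\sigma)+O(\eta).$$

*Proof.* For DTW, $\theta(k,l)=0$. Suppose the tracks are columns; rows are symmetric. Compare each edge of the straight path with the edge of $\sigma$ that enters the same row. Their heads are within distance $s$, and only $O(s)$ edges of the straight path have no partner. Apply (F1) and (F2).

For ED, suppose $\sigma$ has no more horizontal than vertical edges; the other case is symmetric. Its total gap cost is $g|k-l|$ plus $2g$ per horizontal edge. Compare each edge of the straight path with the edge of $\sigma$ that enters the same column. A horizontal partner pays $2g\ge\hat w$. A diagonal partner has its head within distance $s$. Again only $O(s)$ edges have no partner, and (F1) and (F2) apply. ∎

**Lemma 13.** *After each leaf is processed, every value stored at a vertex $v\in\pi$ is at most $D(v)+O(\sum\eta_S)$, where the sum is over the processed leaves that meet $\pi$.*

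*Proof.* Let $y\in\pi$ be an exit of the current leaf. The first vertex $x$ of $\pi$ in the leaf is an entry. Let $\sigma$ be the part of $\pi$ from $x$ to $y$, and let $f$ be the largest value stored at $x$ before the leaf is processed.

Since $D(y)=D(x)+\mathrm{len}(\sigma)$, it suffices by induction to bound each new value at $y$ by $f+\mathrm{len}(\sigma)+O(\eta)$. For $s=1$ this follows from Lemma 10(a). In a large leaf, consider $f'_J(l)$, where $y=y_l$ lies on the exit segment of a band $J$.

*Case 1: $x=x_k$ lies on the entry segment of $J$, and $\sigma$ stays in $J$.* We have $\bar f_J(l)\le f+\theta(k,l)$. Lemma 10(b) and Lemma 12, applied to the track chosen in step 3, give $A_J+\theta(k,l)\le\mathrm{len}(\sigma)+O(\eta)$. The first term in (4) gives the bound.

*Case 2: DTW, and Case 1 fails.* By symmetry, let $J$ be a band of columns. Then $x$ lies on the left side of the leaf, or on its bottom side strictly to the left of $J$.

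Let $x^*$ be the last vertex of an entry segment containing $x$. Let $y^*$ be the first vertex of the exit segment of $J$. Then $x\le x^*\le y^*\le y$. Step 2 gives $x^*$ a value of at most $f$.

Clamp $\sigma$ coordinatewise to the box with corners $x^*$ and $y^*$. Each vertex moves by $O(s)$, and each edge becomes an edge or a single vertex. By (F1), $\mathrm{dist}(x^*,y^*)\le\mathrm{len}(\sigma)+O(\eta)$. The $\theta$-cost from $y^*$ to $y$ is zero, so the second term in (4) gives the bound.

*Case 3: ED, and Case 1 fails.* Each edge changes the track index by at most one, so $\sigma$ meets a track whose index is divisible by $s$. Let $u$ and $u'$ be its first and last vertices on such tracks, and call these tracks $e$ and $e'$.

The part of $\sigma$ from $x=x_k$ to $u$ stays in a band $I$ with endpoint $e$. The part from $u'$ to $y$ stays in $J$, and $e'$ is an endpoint of $J$. Apply Lemma 12 to these two parts, with the straight paths $x_e\to u$ and $u'\to y_{e'}$. Keeping the middle part unchanged gives
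$$\theta(k,e)+\mathrm{dist}(x_e,y_{e'})+\theta(e',l)\le\mathrm{len}(\sigma)+O(\eta).$$
Since $\bar f_I(e)\le f+\theta(k,e)$, the second term in (4) gives the bound. ∎

By Lemmas 8(c), 11 and 13, the output lies between $\mathrm{OPT}$ and $(1+O(\varepsilon))\mathrm{OPT}$.

### 4.5 Representing the front

For each family of tracks, use the binary tree of dyadic intervals. We maintain a partition of the front into *active* intervals, initially the unit intervals. The values on an active interval of length at least 2 always form a closed function.

A node $[k^-,k^+]$ stores its two end values and a pending update for its descendants, of the form
$$f(l)\leftarrow\min\{f(l)+\alpha,\ \beta^-+\theta(k^-,l),\ \beta^++\theta(k^+,l)\}.\tag{6}$$
Such updates compose in constant time and preserve closedness. They also restrict to a child in constant time, because $\theta$ is additive along monotone sequences of indices. We use two operations, each taking constant time.

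- **Split.** Push the pending update to the children and make them active.
- **Merge.** Take two active siblings with common endpoint $k$. If they are unit intervals, first replace their values by their closures. Let $\beta$ be the smaller of their values at $k$. Apply $f\leftarrow\min(f,\beta+\theta(k,\cdot))$ to both, and activate their parent.

A merge produces the closure on the union, since any change of tracks between the two halves passes through $k$.

To process a leaf, we make each of its bands active. An active interval that strictly contains a band was written by a touching leaf. By Lemma 8(b) it has length at most $2s$, so one split suffices. Smaller active intervals inside the band are merged bottom-up.

For a large leaf, this performs step 1. Step 2 reads only end values, and step 4 is one update of the form (6) per band. For $s=1$, the values are read and written explicitly.

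There are $O(B)$ splits per leaf. The total number of merges is at most $m+n$ plus the number of splits. By Lemmas 8(a) and 10, the running time is $O(\tau B^{3/2}(n+\mathcal E))$. This proves Theorem 2 and completes the proof of Theorem 1. ∎

## 5. Conditional lower bounds

An instance of *Gap Block Disjointness* (GBD) [AB] consists of two lists of $p$ Boolean matrices, each with $\lceil p^\alpha\rceil$ rows and $\lceil c\log p\rceil$ columns. A pair of matrices, one from each list, is *good* if their $k$-th rows are disjoint for some $k$. The task is to distinguish having no good pair from having at least a $1-(\log p)^{-10}$ fraction of good pairs.

The hypothesis states that for all $\alpha,\delta>0$ there is a $c$ for which no deterministic $O(p^{2-\delta})$-time algorithm solves this problem. It concerns deterministic algorithms only. It has the following known consequences for strings $X,Y$ of length $N$.

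- **[W, Theorem 1.1].** No deterministic strongly subquadratic algorithm approximates within a constant factor the DTW distance $D_0$ of strings over three letters, where each mismatch costs 1.
- **[AB].** There is no $\delta>0$ such that, for every $\varepsilon>0$, the length $\mathrm{LCS}$ of a longest common subsequence has a deterministic $(1+\varepsilon)$-approximation in $O(N^{2-\delta})$ time. This holds even for alphabets of size at most $N^\gamma$, for any fixed $\gamma>0$.

Let $\gamma>0$ be a small constant, and let $t$ be an even integer with $N^\gamma\le t=O(N^\gamma)$. Small values can be computed exactly: $D_0$ in $O(N(D_0+1))$ time [K], and $\mathrm{LCS}$ in $O(N\cdot\mathrm{LCS}+N\log N)$ time [H]. This handles values up to $N^{1-\gamma/2}$ in strongly subquadratic time. Above that threshold, an additive error of $O(N/t)$ is negligible.

Hence each of the following, if computed deterministically in strongly subquadratic time, refutes the hypothesis:

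- **(R1)** a number between $D_0/2-O(N/t)$ and $O(D_0+N/t)$;
- **(R2)** the value $\mathrm{LCS}\pm O(N/t)$, for strings over $\{1,\dots,t\}$.

### Proof of Theorem 3(a) and (b)

Put
$$\ell=\lceil(3t^3N)^{1/(d-1)}\rceil,\qquad r=t\ell,\qquad M=2t^3\ell.$$
Let $\psi_0(x)=0$ and $\psi_1(x)=r-|x-r|$. A *leg of type $b$* is a sequence of points $(x,\psi_b(x))$ in which $x$ runs monotonically through consecutive integers.

Assign each letter a *site* in the plane. For DTW, the sites are $(0,0)$, $(r,r)$ and $(2r,0)$. For ED, letter $a$ has site $(ar,0)$. Any two sites are joined by a straight leg.

Encode a string letter by letter. For each letter, take $2t^3$ legs of $\ell$ points each, going alternately out of its site and back. We call these $M$ points *resting points*. If the next letter is different, append the straight leg to its site, whose points we call *travelling points*. The common endpoint of consecutive legs is listed in both.

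There are at most $\ell^{d-1}$ legs. Let $z_1,z_2,\dots$ be a Hamiltonian path of the grid $\{1,\dots,\ell\}^{d-1}$. Place the plane in the first two coordinates of $\mathbb R^d$. Translate the $k$-th leg by $(0,2z_k)$, and add its type to the third coordinate.

All resulting lattice points are distinct. Legs of equal type lie on disjoint translates of the same graph, and legs of different types differ in the parity of the third coordinate. Consecutive points are between 1 and 3 apart. Scaling by 2 therefore gives a backbone with $c_1=2$ and $c_2=6$. We ignore this scaling below.

The translations move points by $O(\ell)$, so resting points lie within $O(r/t)$ of their sites. There are $O(Ntr)=O(NM/t)$ travelling points. The sequences have length
$$n=O(NM)=N^{d/(d-1)+O(\gamma)}.$$

*ED.* Set $g=r/2$. Deleting the travelling points and moving the resting points to their sites changes the distance by $O(MrN/t)$. What remains are the strings $X,Y$ with every letter repeated $M$ times. By Lemma 9(b), their longest common subsequence has length $M\cdot\mathrm{LCS}$. Matching equal letters saves $r$, and matching unequal letters saves nothing. Thus
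$$\mathrm{ed}(P,Q)=Mr\bigl(N-\mathrm{LCS}\pm O(N/t)\bigr).$$
Taking $\varepsilon=1/t$ yields (R2).

*DTW.* Expand an optimal warping path for $X,Y$ by a factor of $M$, and insert each travelling point at cost $O(r)$. This gives
$$\mathrm{dtw}(P,Q)\le Mr\bigl(2D_0+O(N/t)\bigr).$$

Conversely, assign each resting point to its position in the string. Assign each travelling point to the position at the nearer end of its leg. A warping path for $P,Q$ then becomes a chain with multiplicities that covers every position at least $M$ times. By Lemma 9(a), at least $MD_0$ of its pairs carry different letters.

Only $O(NM/t)$ pairs of the path consist of two travelling points. Every other pair with different letters has distance at least $r/2-O(r/t)$. Therefore
$$\mathrm{dtw}(P,Q)\ge Mr\bigl(D_0/2-O(N/t)\bigr),$$
and a constant-factor approximation yields (R1).

In both cases the assumed algorithm takes $N^{2-\delta d/(d-1)+O(\gamma)}$ time. This and the construction time are strongly subquadratic for small $\gamma$. ∎

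### Proof of Theorem 3(c)

We place the curves near two orthogonal circles, an idea from Bringmann's lower bound for the Fréchet distance [B]. For letters $a,b\in\{1,\dots,t\}$, a blank $\square$ and a wildcard $*$, define
$$u_a=(a^2,a,1),\quad u_\square=(1,0,0),\qquad v_b=(1,-2b,b^2),\quad v_*=0.$$
Then $\langle u_a,v_b\rangle=(a-b)^2$ and $\langle u_\square,v_b\rangle=1$, and all products with $v_*$ vanish.

For strings $X',Y'$ of length at most $n$, put $\rho=1/(30nt^2)$ and
$$p_i=\bigl(\alpha_i\cos\tfrac in,\ \alpha_i\sin\tfrac in,\ 0,\ 0,\ \rho u_{X'_i}\bigr),\qquad q_j=\bigl(0,\ 0,\ \beta_j\cos\tfrac jn,\ \beta_j\sin\tfrac jn,\ -\rho v_{Y'_j}\bigr).$$
Here $\alpha_i,\beta_j\in[1-\frac1{100n^2},1]$ are chosen to make these unit vectors.

Along each curve, one fixed coordinate increases by at least $1/(2n)$ per edge, and edges have length at most $2/n$. Both curves are therefore 8-packed. Moreover,
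$$\|p_i-q_j\|^2=2+2\rho^2\langle u_{X'_i},v_{Y'_j}\rangle.$$
Let $\Delta=\sqrt{2+2\rho^2}-\sqrt2=\Theta(\rho^2)$. A pair costs $\sqrt2$ if its inner product is 0, exactly $\sqrt2+\Delta$ if it is 1, and more otherwise.

*ED.* Take $X'=X$, $Y'=Y$, $n=N$ and $2g=\sqrt2+\Delta$. Then $\mathrm{ed}(P,Q)=2gN-\Delta\cdot\mathrm{LCS}$.

*DTW.* Let $X'$ have length $n=(t+3)N+1$, with $X_i$ at position $ti$ and blanks elsewhere. Let $Y'={*}\,Y_1\,{*}\,Y_2\cdots Y_N\,{*}$. We claim that
$$N-\mathrm{LCS}\ \le\ \frac{\mathrm{dtw}(P,Q)-\sqrt2\,n}{\Delta}\ \le\ N-\mathrm{LCS}+\frac{3N}t.\tag{7}$$

A warping path with more than $n$ pairs satisfies the lower bound, because $\Delta N<1$. A path with exactly $n$ pairs uses each position of $X'$ once. The letters $Y_j$ that it pairs with an equal letter form a common subsequence. Every other $Y_j$ pays at least $\Delta$ extra.

For the upper bound, fix a longest common subsequence. Put $z_0=0$ and choose positions $z_1,\dots,z_N$ in order.

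- If the subsequence matches $Y_j$ to $X_i$ and $ti\ge z_{j-1}+2$, put $z_j=ti$ and call $j$ *successful*.
- Otherwise let $z_j$ be the least odd integer that is at least $z_{j-1}+2$. This position holds a blank.

We have $z_N\le(t+3)N<n$. Pair $Y_j$ with position $z_j$, and let the wildcards cover the nonempty gaps. Each unsuccessful index pays exactly $\Delta$ extra.

A maximal run of $b$ unsuccessful indices starts from a multiple of $t$ and advances by at most $3b$. Each match lost in this run corresponds to a distinct multiple of $t$ that the run passes. So at most $3N/t$ matches are lost in total, which proves (7).

For either distance, $\varepsilon=\rho^2/t^2$ gives additive error $O(\Delta N/t)$, and hence (R2). Rounding the input to $O(\log N)$ bits preserves this error bound and the packedness. Since $n=O(tN)$ and $\varepsilon^{-1/2}=O(nt^3)$, the assumed algorithm takes $N^{2-2\delta+O(\gamma)}$ time. This is strongly subquadratic for small $\gamma$. ∎

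## 6. Remaining questions

We have no matching lower bound for the factor $\varepsilon^{-d/2}$ on bounded sequences, or for the factor $\varepsilon^{-3/2}$ on backbones. Theorem 3 also leaves open whether randomized algorithms can be faster.
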